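# Exact strong and weak gravitational field of a rotating black hole in $R+\mu^4/R$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $f(R)=R\pm\mu^4/R$ gravity has exact vacuum solutions near every subextremal Kerr metric when $\mu$ is small. They have an analytic bifurcate horizon and a non-constant Ricci scalar. One formula, with error $O((\mu r)^{8/3})$, describes them from the horizon out to $r=c/\mu$. For the plus sign this range is optimal up to the constant $c$. Without rotation, we recover the approximate weak and strong field metrics of Saaidi et al. from exact solutions and resolve the layer near $r=2M$ that their approximation excludes. Their strong field solution turns out to end at a curvature singularity.

## 1. Introduction

The discovery of cosmic acceleration (Riess et al. 1998; Perlmutter et al. 1999) led to gravitational actions that depart from general relativity at low curvature. An early example is $f(R)=R-\mu^4/R$ (Carroll et al. 2004). Its instability (Dolgov & Kawasaki 2003) and its conflict with solar system data (Chiba 2003) drew attention to $R+\mu^4/R$. That model has no vacuum of constant curvature, so none of the Kerr–(anti-)de Sitter metrics solves it.

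Saaidi et al. (2010) found a static weak field metric for both models, with a correction proportional to $(\mu r)^{4/3}$. For the plus sign they also found a strong field metric in the range $(2M\mu)^4\ll r/2M-1\ll1$, and joined the two numerically. Their derivation drops terms from the field equations. It leaves open whether an exact solution exists, whether it has a horizon, and whether it can rotate.

Later work on non-constant $R$ includes no-hair theorems and numerical searches in spherical symmetry (Cañate et al. 2016). Explicit rotating solutions usually have constant $R$ (Cembranos et al. 2011) or start from a prescribed form of $f'$ (Nashed & Nojiri 2021). For quadratic $f$, the Kerr–Schild ansatz of Esmer & Türkmen (2026) forces $R$ to be constant. The closest existence theorem known to us is that of Chruściel et al. (2017). It gives global stationary $f(R)$ black holes, but needs an asymptotically anti-de Sitter background and small rotation.

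Here we construct, for every spin $|a|<M$ and all small $\mu$, exact solutions with a regular horizon such that

$$g=(1\pm\mu^{4/3}v)\,g_{\rm Kerr}+O\big((\mu r)^{8/3}\big),\qquad r_+\le r\le c/\mu. \tag{1}$$

The function $v$ is independent of $\mu$ and grows like $r^{4/3}$. This is our main result, Theorem 2. Theorem 1 shows that the range is optimal, and Theorem 3 treats the static solutions down to $r=2M$.

Several tools are borrowed. The complex Wick rotation was used by Chruściel et al. (2017). The ellipticity of the gauge-fixed equations for rotating holes was observed by Adam et al. (2012). Controlling the gauge through a boundary condition follows Anderson (2008), and the rigidity argument in Section 3.1 is Carter's (1971). The main new work is to solve the singular equation for $v$ on Kerr and to obtain estimates that are uniform in the size of the region.

## 2. Weak field limit

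Put $\epsilon=\pm\mu^{4/3}$, so that $f=R+\epsilon^3/R$, and let $F=f'(R)$. The vacuum equations are

$$FR_{\mu\nu}-\tfrac12fg_{\mu\nu}=(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box_g)F. \tag{2}$$

Like Saaidi et al., we take the branch $\epsilon R<0$, $F>0$. Define $\Phi>0$ and $\tilde g$ by

$$g=e^{\epsilon\Phi}\tilde g,\qquad R=-\epsilon\Big(\frac{1-e^{-\epsilon\Phi}}{\epsilon}\Big)^{-1/2}, \tag{3}$$

so that $F=e^{-\epsilon\Phi}$. Since $f''\ne0$, the usual conformal transformation (Maeda 1989) makes (2) equivalent to

$$\mathrm{Ric}(\tilde g)=\epsilon^2\big(\tfrac32\,d\Phi\otimes d\Phi+U\tilde g\big),\qquad \Box_{\tilde g}\Phi=\tfrac23U_\Phi, \tag{4}$$

where

$$U=\frac{RF-f}{2\epsilon^2F^2}=e^{2\epsilon\Phi}\sqrt{\frac{1-e^{-\epsilon\Phi}}{\epsilon}}=\sqrt\Phi\,\big(1+\tfrac74\epsilon\Phi+\cdots\big). \tag{5}$$

The last bracket is an analytic function of $\epsilon\Phi$. At $\epsilon=0$ we can take for $\tilde g$ the Kerr metric $g_0$, and for $\Phi$ a solution of

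$$\Box v=\tfrac13v^{-1/2}. \tag{6}$$

From now on $\Box$ and $\nabla$ refer to $g_0$.

### 2.1 The Kerr background

Fix $|a|<M$. We use Boyer–Lindquist coordinates, with $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=(r-r_+)(r-r_-)$ and $x=r-r_+$. The horizon has generator $\xi=\partial_t+\Omega\partial_\varphi$ and surface gravity $\kappa>0$.

We call a tensor *invariant* if it is preserved by $\partial_t$, by $\partial_\varphi$, and by the reflections $(t,\varphi)\to(-t,-\varphi)$ and $\theta\to\pi-\theta$. All spacetime tensors in our construction are invariant. An invariant metric has the form

$$-N^2dt^2+X(d\varphi-\omega\,dt)^2+q, \tag{7}$$

where $q$ is a metric in $(r,\theta)$.

To express regularity at the horizon, substitute

$$r=r_++\varrho^2,\qquad dt=-i\,d\tau/\kappa,\qquad d\varphi=d\phi+\Omega\,dt.$$

Regard $(\varrho,\tau)$ as polar coordinates on the first factor of $\mathcal N=\mathbb R^2\times S^2$. The substitution commutes with tensor calculus on invariant tensors. We call a tensor smooth, or analytic, if the resulting complex tensor has this property on $\mathcal N$.

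For Kerr, $\gamma=N^2\kappa^{-2}d\tau^2+Xd\phi^2+q$ is an analytic Riemannian metric on $\mathcal N$, and $(\omega-\Omega)/N^2$ is analytic. Hence $g_0$ is analytic on $\mathcal N$, and

$$g_0^{-1}=\gamma^{-1}-\frac{2i\kappa(\omega-\Omega)}{N^2}\,\partial_\tau\partial_\phi-\frac{(\omega-\Omega)^2}{N^2}\,\partial_\phi^2. \tag{8}$$

Subtract from $\Box$ the last two terms, with the derivatives read as Lie derivatives. This does not change its action on invariant tensors, and its principal symbol becomes that of the Laplacian of $\gamma$. Elliptic estimates and analytic regularity (Morrey 1958) therefore apply everywhere, including the horizon, the axis and the ergoregion.

Analyticity on $\mathcal N$ implies Lorentzian regularity. The coordinates $\varrho e^{\mp i\tau}$ continue to the Kruskal coordinates $y_\pm=\varrho e^{\pm\kappa t}$, so an analytic tensor is a convergent series in $y_\pm$ near $y_\pm=0$. Invariance under the boost $\xi=\kappa(y_+\partial_{y_+}-y_-\partial_{y_-})$ extends it to a neighbourhood of the bifurcate horizon $y_+y_-=0$.

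Let $C^k_\delta$ be the space of invariant tensors with finite norm

$$\|T\|_{k,\delta}=\|T\|_{C^{k,1/2}(\mathcal N\cap\{r\le6M\})}+\sup_{s\ge3M}s^{-\delta}\,\|T(s\,\cdot)\|_{C^{k,1/2}(1\le|\mathbf x|\le2)}.$$

The second term uses components in the Cartesian coordinates $(t,\mathbf x)$ built from $(t,r,\theta,\varphi)$. We use the same norms on regions $r\le L$. Tensors extend from such a region to $\mathcal N$ with bounds independent of $L$.

We need the following standard fact (Maz'ya & Plamenevskii 1978; Lockhart & McOwen 1985).

**(F)** *Let $\mathcal P$ be $\Box$ plus an invariant, formally self-adjoint term of order zero. Suppose that at large $r$ its rescaled coefficients tend to those of $\Delta_{\mathbb R^3}+p/r^2$, acting on each component. Let $\delta>0$ satisfy $\delta(\delta+1)+p\ne\ell(\ell+1)$ for all integers $\ell\ge0$. Then $\mathcal P:C^{k+2}_\delta\to C^k_{\delta-2}$ is Fredholm, and its range is the annihilator of the kernel of $\mathcal P$ in $C^{k+2}_{-1-\delta}$.*

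The usual proof joins an interior parametrix to the inverse of the model operator at infinity. It applies here by (8), with radial cutoffs and with the parametrices averaged over the symmetries.

### 2.2 The radial profile

Equation (6) reads

$$\mathcal Dv=\tfrac13\Sigma v^{-1/2},\qquad \mathcal D=\partial_r\Delta\partial_r+\Delta_{S^2}. \tag{9}$$

A bar denotes the mean over the unit sphere, so $\bar\Sigma=r^2+a^2/3$. For $b\ge0$ we first solve

$$v_0=b+I\big(\tfrac13\bar\Sigma v_0^{-1/2}\big),\qquad (IS)(r)=\int_{r_+}^r\frac{dr'}{\Delta(r')}\int_{r_+}^{r'}S. \tag{10}$$

Consider the continuous functions on $r>r_+$ that lie between two positive multiples of $b+(xr)^{2/3}$. The right side of (10) preserves this class, as one sees by integrating the powers at $x\to0$ and at $r\to\infty$. The class is complete in the metric $\sup|\ln(v_1/v_2)|$ (Thompson 1963). Since $I$ is positive, the map reduces distances by at least a factor two. Thus (10) has a unique solution in the class.

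This solution is increasing, so $\Delta v_0'\ge\frac19v_0^{-1/2}(r^3-r_+^3)$. Also $r^3-r_+^3\ge r\Delta$, which gives $(v_0^{3/2})'\ge r/6$. Integrating, and inserting the result in (10), we find

$$v_0^{3/2}\ge b^{3/2}+\frac{r^2-r_+^2}{12},\qquad 0<v_0'\le Cx^{-1/3}r^{2/3}. \tag{11}$$

Let $m_+$ and $m_-$ be the upper and lower limits of $v_0/(3r^2/28)^{2/3}$ at infinity. Equation (10) gives $m_+\le m_-^{-1/2}$ and $m_-\ge m_+^{-1/2}$, so $m_\pm=1$. The same argument works at $x\to0$ when $a=b=0$. Hence

$$v_0\sim\Big(\frac{3}{28}\Big)^{2/3}r^{4/3}\quad(r\to\infty),\qquad v_0\sim\Big(\frac{3Mx}{2}\Big)^{2/3}\quad(x\to0,\ a=b=0). \tag{12}$$

For $a=0$ the function $v_0$ solves (6).

### 2.3 The profile with rotation

Let $\eta$ be a small absolute constant, and suppose that $b^{3/2}\ge\eta^{-3}M^2$. By (11),

$$Q_0:=\tfrac16\bar\Sigma v_0^{-3/2}\le2.$$

For functions on the sphere we use $\|w\|=\|(1-\Delta_{S^2})w\|_{L^2}$. Up to an absolute constant, this is an algebra norm that controls $\sup|w|$.

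Put $r=M+\sqrt{M^2-a^2}\cosh\varsigma$. Then $\partial_r\Delta\partial_r$ is the radial Laplacian of the hyperbolic plane, and $\mathcal D$ is the Laplacian of $\mathbb H^2\times S^2$. An invariant function of zero mean contains only harmonics with $\ell\ge2$. On such functions $\mathcal D$ has the inverse

$$J=-\int_0^\infty e^{s\Delta_{\mathbb H^2}}e^{s\Delta_{S^2}}\,ds,\qquad \sup_r\|JS\|\le\tfrac16\sup_r\|S\|.$$

We seek a fixed point of

$$\mathcal T(v)=b+I\bar S+J(S-\bar S),\qquad S=\tfrac13\Sigma v^{-1/2}.$$

Write $v=v_0(1+y)+w$, with $y(r)$ and $w$ continuous and $\bar w=0$. We work in the unit ball of the norm

$$\max\Big\{\eta^{-1}\sup|y|,\ (\eta^2b)^{-1}\sup\|w\|\Big\}.$$

The derivative of $S$ with respect to $v$ is $-Q$, where

$$Q=Q_0\,\frac{\Sigma}{\bar\Sigma}\Big(1+y+\frac{w}{v_0}\Big)^{-3/2}.$$

In the ball, $Q>0$, $\bar Q\le(1+C\eta)Q_0$ and $\|Q-\bar Q\|\le C\eta^2b/v_0$, with $C$ absolute. The last bound uses $a^2v_0^{-3/2}\le\eta^3b/v_0$. By (10) we also have $I(Q_0v_0)\le v_0/2$. The variations of the image $(y_*,w_*)$ therefore satisfy

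$$\sup|\delta y_*|\le\big(\tfrac12+C\eta\big)\sup|\delta y|+Cb^{-1}\sup\|\delta w\|,$$

$$\sup\|\delta w_*\|\le C\eta^2b\,\sup|\delta y|+\big(\tfrac13+C\eta\big)\sup\|\delta w\|.$$

So $\mathcal T$ has Lipschitz constant at most $\frac12+C\eta$. It sends the centre of the ball to a point with $y_*=0$ and $\|w_*\|\le Ca^2b^{-1/2}\le C\eta^3b$, which has norm $O(\eta)$. For small $\eta$ it is a contraction of the ball.

The fixed point $v$ is positive and solves (9), so it is analytic on $\mathcal N$. Since $w$ is bounded, the argument for (12) applies to $\bar v$, and $v$ has the same behaviour at infinity as $v_0$. Elliptic estimates on annuli give the corresponding behaviour of its derivatives.

We will also need the linearized operator $\mathcal S=\Box+\frac16v^{-3/2}$. It satisfies (F) with $p=14/9$ and $\delta=8/3$, because $\delta(\delta+1)+p=34/3$. For a smooth source $T$ of compact support, set

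$$u=(1-D\mathcal T)^{-1}\big[I\,\overline{\Sigma T}+J(\Sigma T-\overline{\Sigma T})\big].$$

Then $\mathcal Su=T$ and $u=O(r^{4/3})$. Any function that annihilates the range of $\mathcal S$ must therefore vanish. We have proved the following.

**Lemma 1.** *There is an absolute constant $K$ such that, for $|a|<M$ and $b^{3/2}\ge KM^2$, equation (6) has a positive invariant analytic solution with $\bar v(r_+)=b$ and $v\sim(3/28)^{2/3}r^{4/3}$. The operator $\mathcal S:C^3_{8/3}\to C^1_{2/3}$ has a bounded right inverse.*

### 2.4 Size of the weak field region

Before constructing solutions we determine how far a weak field can extend. In this subsection we take the plus sign and assume only stationarity and $F>0$.

The trace of (2) is $3\Box_gF=R+3\mu^4/R$. On a connected region $R$ has one sign. Hence one of the functions $u=\pm F$ satisfies $\Box_gu\ge2\mu^2/\sqrt3$. Multiply by $\chi^2e^u\sqrt{-g}$, with $\chi(\mathbf x)$ of compact support, and integrate by parts. If the matrix $(g^{ij})$ is nonnegative, completing the square gives

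$$\frac{2\mu^2}{\sqrt3}\int\chi^2e^u\sqrt{-g}\,d^3x\le\int g^{ij}\partial_i\chi\,\partial_j\chi\,e^u\sqrt{-g}\,d^3x.$$

Since $0<F<1$, the weight $e^u$ varies by at most a factor $e$. The first Dirichlet eigenvalue of a ball of radius $D$ is $\pi^2/D^2$. Under the bounds below we obtain $\mu^2D^2\le4\sqrt3\,e\pi^2<14^2$.

**Theorem 1.** *Suppose a time-independent vacuum solution of $R+\mu^4/R$ gravity has $F>0$, $\frac12\le\sqrt{-g}\le2$ and $0\le(g^{ij})\le2$ on a coordinate ball of radius $D$. Then $D<14/\mu$.*

In particular, no stationary solution with $F>0$ is asymptotically flat, or stays uniformly close to Kerr out to $r\gg1/\mu$.

## 3. Strong gravity regime in the $R\pm\mu^4/R$ model

We now correct $(g_0,v)$ to an exact solution of (4). For a symmetric tensor $h$ define

$$(Ph)_{\mu\nu}=\Box h_{\mu\nu}+2R_{\mu\alpha\nu\beta}h^{\alpha\beta},\qquad (\beta h)_\nu=\nabla^\mu h_{\mu\nu}-\tfrac12\nabla_\nu\operatorname{tr}h.$$

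On a Ricci-flat background,

$$D\mathrm{Ric}(h)=-\tfrac12Ph+\tfrac12\mathcal L_{\beta h}g_0,\qquad \beta P=\Box\beta,\qquad \beta(\mathcal L_Yg_0)=\Box Y. \tag{13}$$

### 3.1 The linearized equations

Separation of variables shows that a smooth invariant harmonic function of polynomial growth is a finite combination of the Legendre products $P_\ell(\cosh\varsigma)P_\ell(\cos\theta)$ with $\ell$ even. These grow like $r^\ell$.

Let $\mathcal K$ be the space of vector fields $W\in C^2_{5/3}$ with $\Box W=0$. For $W\in\mathcal K$ the divergence is harmonic and $O(r^{2/3})$, hence constant. It follows that $d{*dW}=0$. Invariance gives $W=W_r\,dr+W_\theta\,d\theta$, so $*dW=j\,dt\wedge d\varphi$ with $j$ constant. Regularity on the axis forces $j=0$.

Thus $W=d\psi$, where $\Box\psi$ is constant and $\psi=O(r^{8/3})$. If the constant vanishes, $\psi$ contains only $\ell=0$ and $\ell=2$. If $W$ decays, the constant and the $\ell=2$ term both vanish. Hence

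$$\dim\mathcal K\le2,\qquad\text{and no nonzero element of }\mathcal K\text{ decays.} \tag{14}$$

Next, let $Pk=0$ with $k\in C^3_{-5/2}$. We show that $k=0$. The tensor $k$ is analytic, and all its derivatives decay at the corresponding rates. By (13) and (14), $\beta k=0$, so $D\mathrm{Ric}(k)=0$. We now follow Carter (1971); for the analysis without symmetry see Andersson et al. (2026).

For a vacuum metric (7), put $\sigma=N\sqrt X$. The Weyl coordinate $z$ and the twist potential $\Theta$ are defined by

$$dz=*_qd\sigma,\qquad d\Theta=X^2\sigma^{-1}*_qd\omega.$$

We normalize $z$ to vanish on the equator. For Kerr, with $\zeta=\varsigma+i\theta$ and a suitable orientation,

$$q=\Sigma\,|d\zeta|^2,\qquad Z:=z+i\sigma=\sqrt{M^2-a^2}\cosh\zeta.$$

A dot denotes the variation along $g_0+sk$ at $s=0$. The potentials $\dot z$ and $\dot\Theta$ exist because the vacuum equations hold to first order.

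The function $\dot Z$ is $O(r^{-3/2})$. It extends analytically across the horizon and the axis, with $\dot z$ even and $\dot\sigma$ odd. Since $dZ$ is a $(1,0)$-form for $q$,

$$\partial_{\bar\zeta}\dot Z=m\,\partial_\zeta Z, \tag{15}$$

where the analytic function $m$ represents the trace-free part of $\dot q$.

The difference of $z$ between the poles of the horizon is $\kappa/2\pi$ times the horizon area. This is a fixed multiple of the Komar integral of $\xi$. The variation of that integral is independent of $r$ and is $O(r^{-1/2})$, so it vanishes. Since $\dot z$ is odd about the equator, $\dot Z=0$ at both poles.

The poles are the only zeros of $\partial_\zeta Z$, and they are simple. By (15), the Taylor series of $\dot Z$ at $\zeta=0$ contains no pure powers of $\bar\zeta$, so it is divisible by $\zeta$. The same holds at the other pole. Therefore

$$Y^\varsigma+iY^\theta=\dot Z/\partial_\zeta Z$$

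is analytic. By its parities it defines a smooth invariant vector field on $\mathcal N$, with $Y=O(r^{-3/2})$.

The perturbation $k'=k-\mathcal L_Yg_0$ has $\dot Z=0$, so it preserves Weyl coordinates. In these coordinates $(X,\Theta)$ is a harmonic map from $\mathbb R^3\setminus\{\sigma=0\}$ to the hyperbolic plane. Its variation along $k'$ is a Jacobi field. The target has negative curvature, so

$$n=(\dot X^2+\dot\Theta^2)/X^2$$

is subharmonic.

Regularity and decay give $\dot X/X=O(r^{-5/2})$ and $\partial_\theta\dot\Theta=O(r^{-1/2}\sin^3\theta)$, and show that $\dot\Theta$ is constant on each half of the rotation axis. Letting $r\to\infty$, we see that the two constants agree, and we set them to zero. Then $n$ is bounded and tends to zero at infinity.

A line in $\mathbb R^3$ is removable for bounded subharmonic functions, so $n=0$. The vacuum equations determine $\omega$ and the logarithm of the conformal factor of $q$ from $(X,\Theta)$ up to additive constants. Their variations decay, so $k'=0$. Finally $\Box Y=\beta k=0$, and (14) gives $Y=0$. Thus $k=0$, and (F) with $p=0$ yields the next lemma.

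**Lemma 2.** *For $\delta=3/2$ and $\delta=8/3$, the operator $P:C^3_\delta\to C^1_{\delta-2}$ has a bounded right inverse $G_\delta$.*

### 3.2 The boundary condition

By Theorem 1 we must work on a region $r\le L$. We need a boundary condition that enforces the gauge, with estimates independent of $L$.

**The flat problem.** On the unit ball of $\mathbb R^3$, consider a harmonic symmetric tensor $k_{ij}$. Require that its tangential components vanish on the sphere, and that $\partial_jk_{ij}=w_i$ there.

This boundary problem is elliptic. Indeed, take a decaying mode $\hat k\,e^{ip\cdot x'-|p|x_n}$ on a half-space, with zero data. The conditions give in turn $\hat k_{AB}=0$, $|p|\hat k_{nA}=0$ and $|p|\hat k_{nn}=0$. The problem is therefore solvable, with $\|k\|_{C^{3,1/2}}\le C\|w\|_{C^{2,1/2}}$, whenever $w$ is orthogonal to finitely many smooth fields (Agmon et al. 1964).

Harmonic polynomial vector fields are dense in $L^2(S^2)$, so finitely many of them span a complement to these $w$. Each is the divergence of a diagonal harmonic polynomial tensor, because $\partial_i$ maps the harmonic polynomials onto themselves. Dropping the tangential condition, we obtain a bounded linear map $w\mapsto k$ defined for all $w$. The tensor $k$ is harmonic, and $\partial_jk_{ij}$ is the harmonic extension of $w$. By averaging, we take $k$ invariant when $w$ is.

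Let $H_w$ be the four-dimensional trace reverse of this spatial tensor. It is harmonic, and its flat $\beta$ is the harmonic extension of $w$.

An invariant $w$ is odd under $\mathbf x\to-\mathbf x$, and $H_w$ is even. Let $\Pi$ be the orthogonal projection that removes the linear fields. If $w=\Pi w$, its harmonic extension is $O(|\mathbf x|^3)$. The constant and quadratic Taylor terms of $k$ are then harmonic and divergence-free, so we subtract them. This gives

$$H_w=O(|\mathbf x|^4)\qquad\text{when }w=\Pi w. \tag{16}$$

If $w$ is linear, we keep only the quadratic Taylor term.

**The linear fields.** Let $\chi(r)$ vanish for $r\le3M$ and equal one for $r\ge6M$. For a linear invariant $w$ we have $P(\chi H_w)=O(r^{-1})$. Hence

$$h=\chi H_w-G_{3/2}P(\chi H_w) \tag{17}$$

satisfies $Ph=0$ and $\beta h=w+O(r^{1/2})$. The invariant linear fields form a two-dimensional space. By (14), these vectors $\beta h$ fill $\mathcal K$, and $\dim\mathcal K=2$.

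Choose two evaluations of components at fixed points that together give an isomorphism $\lambda:\mathcal K\to\mathbb R^2$. Define

$$B_LW=\Big(\lambda W,\ L^{-5/3}\,\Pi\,W(L\,\cdot)|_{S^2}\Big).$$

It takes values in the space $\mathcal Z$ of pairs $(e,w)$, where $e\in\mathbb R^2$ and $w=\Pi w$ is invariant and of class $C^{2,1/2}$.

**A right inverse.** For $w=\Pi w$, put $h_w=\chi L^{8/3}H_w(\mathbf x/L)$. By (16), $h_w=O(r^4L^{-4/3}\|w\|)$, with the corresponding bounds on derivatives. The operators $P$ and $\beta$ differ from their flat versions by terms of relative size $O(1/r)$. Therefore, on $r\le L$,

$$\|h_w\|_{3,8/3}\le C\|w\|,\qquad \|Ph_w\|_{1,2/3}+\|B_L\beta h_w-(0,w)\|\le CL^{-1}\|w\|.$$

To solve $Ph=T$ and $B_L\beta h=(e,w)$, first extend $T$ and apply $G_{8/3}$. Then add a tensor (17) to obtain the required $e$. Finally add a tensor $h_{w'}$ to correct the boundary value. This bounded linear procedure solves the problem with relative error $O(1/L)$. For large $L$, a Neumann series removes the error.

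**An estimate for the gauge vector.** We claim that for large $L$,

$$\|W\|_{2,5/3}\le C\big(\|\Box W\|_{0,-1/3}+\|B_LW\|\big)\qquad\text{on }r\le L. \tag{18}$$

Schauder estimates give (18) with the extra term $C\sup r^{-5/3}|W|$ on the right. If (18) fails, there are $L_j\to\infty$ and fields $W_j$ for which this supremum equals one, while $\Box W_j$ and $B_{L_j}W_j$ tend to zero in norm. Let the supremum be attained at radius $r_j$, and pass to a subsequence.

If $r_j$ stays bounded, the limit is a nonzero element of $\mathcal K$ with $\lambda W=0$. This is impossible.

If $r_j\to\infty$, then $r_j^{-5/3}W_j(r_j\,\cdot)$ converges to a nonzero flat harmonic field with $|W|\le|\mathbf x|^{5/3}$. Its domain is the punctured ball of radius $\lim L_j/r_j\in[1,\infty]$, and the puncture is removable. For infinite radius, $W$ is affine by Liouville's theorem. For finite radius, its boundary values are linear, so $W$ is linear. In both cases the bound at the origin forces $W=0$, again a contradiction.

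**Lemma 3.** *There are $L_0$ and $C$ such that, for every $L\ge L_0$, estimate (18) holds and the map $h\mapsto(Ph,B_L\beta h)$ from $C^3_{8/3}$ to $C^1_{2/3}\times\mathcal Z$, on $r\le L$, has a right inverse of norm at most $C$.*

### 3.3 The exact rotating solution

Take $v$ from Lemma 1. On $r\le L$ write

$$\tilde g=g_0+\epsilon^2h,\qquad \Phi=v+\epsilon u,\qquad \nu=|\epsilon|L^{4/3}=(\mu L)^{4/3},$$

with $h,u\in C^3_{8/3}$. Introduce the DeTurck vector

$$W^\gamma=\tilde g^{\alpha\beta}\big(\Gamma^\gamma_{\alpha\beta}(\tilde g)-\Gamma^\gamma_{\alpha\beta}(g_0)\big).$$

In (4), replace $\mathrm{Ric}(\tilde g)$ by $\mathrm{Ric}(\tilde g)-\frac12\mathcal L_W\tilde g$, and impose $B_LW=0$. By (5), (6) and (13), the system becomes

$$\begin{aligned}Ph&=-3\,dv\otimes dv-2\sqrt v\,g_0+\mathcal R_1,\\ \mathcal Su&=\tfrac74\sqrt v+\mathcal R_2,\\ B_L\beta h&=\mathcal R_3.\end{aligned} \tag{19}$$

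Since $v$ is comparable to $r^{4/3}$, the explicit sources belong to $C^1_{2/3}$.

Let $(h,u)$ range over a fixed ball. Then $\epsilon\Phi$, $\epsilon u/v$ and $\epsilon h/v$ are $O(\nu)$ in $C^3_0$, and $\epsilon^2h$ is $O(\nu^2)$. For small $\nu$ we can expand the equations in these quantities. The lowest terms of the remainders have the following forms:

- In $\mathcal R_1$: $\epsilon\,dv\,du$, $\epsilon uv^{-1/2}$, $\epsilon v^{3/2}$, $\epsilon^2\sqrt v\,h$, $\epsilon^2h\nabla\nabla h$, $\epsilon^2\nabla h\nabla h$ and $\epsilon^2\mathrm{Riem}\,hh$.
- In $\mathcal R_2$: $\epsilon u^2v^{-5/2}$, $\epsilon uv^{-1/2}$, $\epsilon v^{3/2}$, $\epsilon h\nabla\nabla v$ and $\epsilon\nabla h\nabla v$.
- In $\mathcal R_3$: $\epsilon^2B_L(h\nabla h)$.

Counting powers of $r$ shows that each has norm and Lipschitz constant $O(\nu)$, in $C^1_{2/3}$ or in $\mathcal Z$, uniformly in $L$. Higher terms carry further factors of $\nu$.

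Apply the right inverses of Lemmas 1 and 3 to (19). Choose the radius of the ball to be twice the uniform bound on the contribution of the explicit sources. For $\nu$ below a constant independent of $L$, we obtain a contraction of this ball, and hence a solution. The contraction is holomorphic in $\epsilon$ on the complexified spaces. So at fixed $L$ the solution is a convergent power series in $\epsilon$.

It remains to check that $W=0$. The scalar equation makes the stress tensor in (4) conserved. The Bianchi identity then gives $\Box_{\tilde g}W+\mathrm{Ric}(\tilde g)W=0$, and therefore

$$\|\Box W\|_{0,-1/3}\le C\nu^2\|W\|_{2,5/3}.$$

Since $B_LW=0$, estimate (18) gives $W=0$ for small $\nu$. Thus (4) holds exactly.

Modified as in (8), the gauge-fixed system is analytic, and its principal part is close to the Laplacian of $\gamma$. It is therefore elliptic, and its solution is analytic on $\mathcal N\cap\{r<L\}$. Section 2.1 gives the extension across the horizon, where $\xi$ still acts as a boost with parameter $\kappa$. Returning to $g$ by (3), we have proved the main result.

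**Theorem 2.** *Let $|a|<M$ and $b^{3/2}\ge KM^2$, and let $v$ be the profile of Lemma 1. There are positive constants $c,C,L_0$, depending only on $M,a,b$, with the following property.*

*For either sign and every $L_0\le L\le c/\mu$, the model $f=R\pm\mu^4/R$ has an exact stationary, axisymmetric vacuum solution $g$ on $r_+<r\le L$. It extends analytically across a bifurcate Killing horizon at $r=r_+$, generated by $\partial_t+\Omega\partial_\varphi$ with surface gravity $\kappa$. It satisfies*

$$\big\|g-(1\pm\mu^{4/3}v)g_0\big\|_{3,8/3}\le C\mu^{8/3},\qquad R=\mp\frac{\mu^{4/3}}{\sqrt v}\Big[1+O\big((\mu r)^{4/3}\big)\Big]. \tag{20}$$

*At fixed $L$, the metric is a convergent power series in $\mu^{4/3}$.*

Taking $L=c/\mu$ gives (1) for all $\mu\le c/L_0$.

### 3.4 Static solutions near $r=2M$

For $a=0$ we can remove the lower bound on $b$. This matters because the strong field solution of Saaidi et al. has $b=0$. Take $v=v_0$, with $b$ in a bounded interval $[0,b_1]$, and write

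$$\tilde g=-A\,dt^2+A^{-1}dr^2+\rho^2(d\theta^2+\sin^2\theta\,d\varphi^2).$$

Equations (4) become

$$\rho''=-\tfrac34\epsilon^2\rho\,\Phi'^2,\qquad(\rho^2A')'=-2\epsilon^2\rho^2U,\qquad(\rho^2A\Phi')'=\tfrac23\rho^2U_\Phi, \tag{21}$$

together with the constraint

$$\mathcal C:=1-\epsilon^2\rho^2U-A'\rho\rho'-A\rho'^2+\tfrac34\epsilon^2A\rho^2\Phi'^2=0.$$

Differentiation shows that (21) implies $\mathcal C'=0$. At $r=2M$ we prescribe

$$\rho=2M,\quad\rho'=1-4M^2\epsilon^2U(b),\quad A=0,\quad A'=\frac1{2M},\quad\Phi=b,\quad A\Phi'=0.$$

For a continuous function $s$ on $(2M,L]$ with $|s|\le1$, put $\Phi=b+\int_{2M}^re^sv'$. Then $|\ln(\Phi/v)|\le\sup_{(2M,r]}|s|$. By (11), $\int_{2M}^rr'\Phi'^2dr'\le Cr^{8/3}$, even when $b=0$.

Solve the first two equations of (21), which are linear in $\rho$ and in $A$ respectively. For small $\nu=(\mu L)^{4/3}$, Gronwall's inequality and integration give

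$$\rho'=1+O(\epsilon^2r^{8/3}),\qquad A=\Big(1-\frac{2M}r\Big)\big[1+O(\epsilon^2r^{8/3})\big]. \tag{22}$$

The Lipschitz constants of these error terms with respect to $s$ obey the same bounds. Now define $s_*$ by

$$e^{s_*}v'=\frac1{\rho^2A}\int_{2M}^r\tfrac23\rho^2U_\Phi.$$

Compare this with $v'=\Delta^{-1}\int_{2M}^r\frac13r^2v^{-1/2}$. Both integrands are positive, so

$$|s_*(r)|\le\tfrac12\sup_{(2M,r]}|s|+C(\mu r)^{4/3}.$$

Comparing two choices of $s$ in the same way shows that $s\mapsto s_*$ has Lipschitz constant at most $\frac12+C\nu$. For small $\nu$ it has a fixed point, and this satisfies $|s(r)|\le2C(\mu r)^{4/3}$. As $x\to0$ we have $A\Phi'^2=O(x^{1/3})$, so the initial data give $\mathcal C=0$.

For $b>0$, $\Phi'$ is bounded. Iterating (21) then shows that $\rho$, $A$ and $\Phi$ are smooth up to $x=0$, because $x^{-1}\int_0^x$ preserves $C^k$. Since $A$ has a simple zero, the metric is regular in Eddington–Finkelstein coordinates.

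For $b=0$, $\Phi$ is comparable to $x^{2/3}$, so $|R|$ diverges like $x^{-1/3}$ by (3). Radial light rays of $g$ have affine parameter $\int e^{\epsilon\Phi}dr$, which is finite at $x=0$.

**Theorem 3.** *Given $M$ and $b_1$, there is $c>0$ such that, for $2M\mu<c$ and every $0\le b\le b_1$, both models have an exact static solution on $2M<r\le c/\mu$. It satisfies (22) and $\Phi=v\,[1+O((\mu r)^{4/3})]$, uniformly in $b$ and down to $r=2M$. For $b>0$, the surface $r=2M$ is a regular horizon. For $b=0$, it is a curvature singularity at finite affine distance.*

We compare this with Saaidi et al., taking the plus sign. They use the area radius $\hat r=e^{\epsilon\Phi/2}\rho$, for which

$$-g_{tt}=e^{\epsilon\Phi}A,\qquad g^{\hat r\hat r}=A\big(\rho'+\tfrac12\epsilon\rho\Phi'\big)^2.$$

For $M\ll r\ll1/\mu$, equation (12) gives the leading corrections

$$-g_{tt}\simeq1-\frac{2M}{\hat r}+\frac34\alpha(\mu\hat r)^{4/3},\qquad g^{\hat r\hat r}\simeq1-\frac{2M}{\hat r}+\alpha(\mu\hat r)^{4/3},$$

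where $\alpha=\frac43(3/28)^{2/3}=(4/147)^{1/3}$. This is their weak field metric.

For $b=0$, $2M=1$ and $\mu^4\ll x\ll1$, we get instead

$$-g_{tt}\simeq1-\frac1{\hat r}-\frac38\Big(\frac43\Big)^{1/3}\mu^{4/3}(\hat r-1)^{2/3},\qquad g^{\hat r\hat r}\simeq1-\frac1{\hat r}+\frac18\Big(\frac43\Big)^{1/3}\mu^{4/3}(\hat r-1)^{2/3}.$$

This is their strong field solution.

Their lower cutoff comes from the choice of coordinate. We have $\hat r-2M\simeq x+M\epsilon\Phi$, and the second term dominates when $x\ll M^5\mu^4$. In this layer the exact solution obeys

$$R^2\,(\hat r-2M)\longrightarrow M\mu^4\qquad\text{as }\hat r\to2M. \tag{23}$$

## 4. Discussion

We have shown that $R+\mu^4/R$ gravity has exact black holes near every subextremal Kerr metric, although it has no vacuum of constant curvature. Estimate (20) covers the horizon, the ergoregion and the weak field region at once. The leading correction is purely conformal. It affects massive particles at order $\mu^{4/3}$, whereas the paths of light rays change only at order $\mu^{8/3}$.

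In the static case, both approximations of Saaidi et al. come from one exact solution. It is the singular endpoint $b=0$ of a family whose other members have regular horizons. All members share the same leading weak field, so that field does not reveal whether a horizon is present.

Here a black hole means a solution with a regular Killing horizon, on a region of size of order $1/\mu$. For the plus sign, Theorem 1 rules out a much larger weak field region. Our constants are not uniform as $|a|\to M$, and the rotating construction needs $b^{3/2}\ge KM^2$. We make no claim of stability. On the branch studied here and by Saaidi et al., $f''=2\epsilon^3/R^3$ is negative for both signs, which is the sign associated with the Dolgov–Kawasaki instability.
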